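\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\rank}{rank}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sL}{\mathscr{L}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
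\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Higher localised $\widehat A$-genera via finite propagation]{A short proof of the Guo--Mathai theorem on higher localised $\widehat A$-genera}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a proper cocompact action of a finitely generated group on a spin manifold, Guo and Mathai proved a fixed-point formula for the higher index of a projectively invariant Dirac operator, paired with the weighted trace of a conjugacy class of polynomial growth. They deduced that certain higher localised $\widehat A$-genera obstruct invariant metrics of positive scalar curvature.

We give a short proof of both statements. It uses no heat kernel on the non-compact manifold and no calculations with cocycle identities. The obstruction follows from a counting argument, without $K$-theory. The proof applies to all conjugacy classes of subexponential growth.
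\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec intro}

In this paper we give a short proof of the main theorem of Guo and Mathai \cite[Theorem 1.5]{GM}, which consists of a twisted $L^2$-Lefschetz formula and an obstruction to positive scalar curvature. The untwisted formula is due to Wang and Wang \cite{WW}. The case of a free action and the trivial conjugacy class is due to Mathai \cite{Mathai}, who applied it to the Gromov--Lawson conjecture on higher $\widehat A$-genera. (For a recent proof of that conjecture by quite different methods, see \cite{MWXYZ}.)

Throughout, $\Gamma$ is a finitely generated group with word length $\ell$. It acts properly and cocompactly on a connected, $\Gamma$-equivariantly spin manifold $M$ with $H^1(M;\R)=0$, and $M$ carries an invariant Riemannian metric. For $g\in\Gamma$, write $(g)$ for its conjugacy class, $Z^g$ for its centraliser, $M^g$ for its fixed-point set, and $R^{\cN}$ for the curvature of the normal bundle $\cN$ of $M^g$. Let $c^g\in C_c^\infty(M^g)$ be a cut-off function, that is, a non-negative function whose $Z^g$-translates sum to $1$. The \emph{higher localised $\widehat A$-genus} of a closed invariant form $\xi$ is
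\begin{equation}
\label{eq genus}
\widehat A_g(M,\xi)=\int_{M^g}c^g\,\frac{\widehat A(M^g)\,\xi}{\det(1-ge^{-R^{\cN}/2\pi i})^{1/2}}.
\end{equation}
As usual, the square root includes the locally constant factor $\pm i^{\rank\cN/2}$ determined by the action of $g$ on spinors. By Chern--Weil theory and Stokes's theorem on the closed orbifold $M^g/Z^g$, the number \eqref{eq genus} is independent of $c^g$ and of the metric, and depends only on the class of $\xi$ in $H^*(M/\Gamma)$.

Let $\omega$ be a real, exact, $\Gamma$-invariant $2$-form on $M$. The forms considered in \cite{GM}, which come from $H^2(\underline B\Gamma,\R)$, are of this kind because $\underline E\Gamma$ is contractible. A primitive of $\omega$ gives rise to functions $\phi_\gamma$, a real cocycle $\alpha$, a multiplier $\sigma=e^{2\pi i\alpha}$ and a projectively invariant Dirac operator $D$. These are recalled in subsection \ref{subsec projective}, and the weighted trace $\tau^{(g)}_\sigma$ is constructed in section \ref{sec traces}. We say that $(g)$ has \emph{subexponential growth} if
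\[
N(r)\coloneqq\#\{h\in(g):\ell(h)\leq r\}=O(e^{\varepsilon r})\qquad\text{for every }\varepsilon>0.
\]

\begin{theorem}
\label{thm main}
Suppose that $(g)$ has subexponential growth. Let $M^g_j$ be the components of $M^g$ meeting $\supp c^g$, and choose points $x_j\in M_j^g$.
\begin{enumerate}[(i),leftmargin=0.29in]
\item If $\dim M$ is even and $g$ is $\alpha$-regular, then $\tau^{(g)}_\sigma$ induces a homomorphism $K_0(C^*_r(\Gamma,\sigma))\to\C$, and
\[
\big(\tau^{(g)}_\sigma\big)_*\Ind_{\Gamma,\sigma}(D)=\sum_j\int_{M^g_j}e^{-i\phi_g(x_j)}c^g\,\frac{\widehat A(M^g_j)\,e^{-\omega/2\pi}}{\det(1-ge^{-R^{\cN}/2\pi i})^{1/2}}.
\]
\item If $M$ has an invariant metric of positive scalar curvature, then for all integers $k\geq0$,
\[
\widehat A_g(M,\omega^k)=0\qquad\text{and}\qquad
\sum_j\int_{M^g_j}c^g\,\frac{\widehat A(M^g_j)\,\big(\phi_g(x_j)-\frac{\omega}{2\pi}\big)^k}{\det(1-ge^{-R^{\cN}/2\pi i})^{1/2}}=0.
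\]
\end{enumerate}
\end{theorem}

\begin{corollary}
\label{cor main}
Under the hypotheses of part (ii), $\widehat A_g(M,\xi)=0$ whenever $\xi$ comes from the subring of $H^*(\underline B\Gamma,\R)$ generated in degrees at most $2$.
\end{corollary}

In \cite{GM}, the class $(g)$ has polynomial growth, $g$ is always $\alpha$-regular, and the vanishing of $\widehat A_g$ is obtained for connected $M^g$. Guo \cite{Guo} recently removed the last two restrictions from the vanishing statements, taking the index formula of \cite{GM} as given. Lemma \ref{lem torsion} below is his observation.

\begin{remark}
\label{rem conventions}
We correct two normalisations in \cite{GM}. Neither affects part (ii). First, we keep the projective action used there, and the connection commuting with it is $d-i\eta$ rather than $d+i\eta$, where $d\eta=\omega$; see \eqref{eq commute}. Second, the factor printed there as $e^{-\omega/2\pi i}$ must be read with $i\omega$ in place of $\omega$. Indeed, for $\Z^2$ acting on $\R^2$, with $g=e$ and $\omega$ the area form, the left side of (i) is real, while the printed factor would make the right side imaginary and non-zero.
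\end{remark}

The proof in \cite[sections 3 and 4]{GM} is built on the heat operator of $D$, whose weighted trace is an infinite sum. It introduces a class of operators for which such sums converge, and checks the trace property on their kernels by cocycle calculations. Gaussian estimates then place the heat operator in a Connes--Moscovici algebra, and (ii) is deduced through the $K$-theory of that algebra.

Here all weighted traces of operators on $M$ are finite sums. The trace property comes from conjugation by one isometry, and the weights are absorbed by conjugating in a central extension of $\Gamma$. The proof then rests on a single number,
\[
I=\str^{(g)}f(D)^2,
\]
which is the same for all even $f$ with $f(0)=1$ and $\widehat f\in C_c^\infty(\R)$. We evaluate it for three choices of $f$.
\begin{itemize}[leftmargin=0.29in]
\item Taking $f=1-\chi^2$, with $\chi$ a normalising function, identifies $I$ with the trace of the higher index.
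\item Taking $f$ close to a Gaussian, with $\widehat f$ supported in a fixed interval, moves the computation to a closed manifold with an action of a finite cyclic group. This gives the fixed-point integral.
\item Replacing $f$ by $f^n$ shows that $I=0$ if $D$ is invertible, since $I$ is then a sum of subexponentially many exponentially small terms.
\end{itemize}
Part (ii) uses only the last two choices. The one index theorem we quote is the classical local fixed-point theorem on closed manifolds, on which \cite{GM} also relies.

Several ingredients have earlier sources. Finite propagation methods go back to \cite{CGT,Roe}. The closest use of them is by Piazza, Posthuma, Song and Tang \cite{PPST}, who approximate the heat idempotent by one of finite propagation to prove untwisted higher Lefschetz formulas. The unfolding over $Z^g\backslash\Gamma$ is as in \cite{WW,GM}, and the scaling of $\omega$ is as in \cite{Mathai,GM}. A spectral gap is played against the growth of a conjugacy class in the work \cite{CWXY} on delocalised eta invariants. The algebra in Lemma \ref{lem extension}, which replaces those of \cite{CM,XY,GM}, is a variant of the approximation algebras studied in \cite{GK}.

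Section \ref{sec prelim} collects definitions and standard facts. Section \ref{sec traces} constructs the traces and the number $I$. Section \ref{sec proof} computes $I$ and proves Theorem \ref{thm main} and Corollary \ref{cor main}. We do not treat the non-cocompact results of \cite{GM}.

\section{Preliminaries}
\label{sec prelim}

\subsection{Notation}
Let $H$ be the space of $L^2$-spinors on $M$, with the action $(U_\gamma u)(x)=\gamma u(\gamma^{-1}x)$. We write $\Tr$ and $\|\cdot\|_1$ for the operator trace and the trace norm. In even dimensions, $E$ is the grading operator and $\Str A=\Tr(EA)$. An operator with a smooth, compactly supported kernel is of trace class, and its trace is the integral of the pointwise trace of the kernel over the diagonal.

Fix a cut-off function $c$ for the $\Gamma$-action with $\sqrt c\in C_c^\infty(M)$. Put $c_\gamma(x)=c(\gamma^{-1}x)$, so that $\sum_\gamma c_\gamma=1$.

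Let $\cP_r$ be the space of Schwartz functions on $\R$ whose Fourier transform is supported in $[-r,r]$, and let $\cP=\bigcup_r\cP_r$. Then $\cP_r\cP_{r'}\subseteq\cP_{r+r'}$ and $x\cP\subseteq\cP$. If $f\in\cP$ and $f(0)=0$, then $f/x\in\cP$, because $\widehat f$ has a compactly supported primitive.

\subsection{Projectively invariant Dirac operators}
\label{subsec projective}
Write $\omega=d\eta$ with $\eta$ real. As $H^1(M;\R)=0$, there are real functions $\phi_\gamma$ with
\[
d\phi_\gamma=\gamma^*\eta-\eta,\qquad\phi_e=0.
\]
The remaining additive constants may be chosen freely. The function $\phi_\mu+\phi_\gamma\circ\mu-\phi_{\gamma\mu}$ has zero differential, so it is a constant, denoted by $2\pi\alpha(\gamma,\mu)$. For $s\in\R$, put $\sigma^s=e^{2\pi is\alpha}$ and $T_\gamma=U_\gamma e^{is\phi_\gamma}$. Then
\[
T_\gamma T_\mu=\sigma^s(\gamma,\mu)T_{\gamma\mu}.
\]
Let $D^s$ be the spin Dirac operator twisted by the trivial line bundle $\sL$ with connection $d-is\eta$, and let $D=D^1$. The operator $D^s$ commutes with every $T_\gamma$, since
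\begin{equation}
\label{eq commute}
e^{-is\phi_\gamma}(d-is\gamma^*\eta)e^{is\phi_\gamma}=d-is\eta.
\end{equation}

Let $\sS$ be the algebra of bounded operators on $H$ that commute with all $T_\gamma$ and have a smooth kernel of finite propagation. Here propagation at most $r$ means that the kernel vanishes wherever $d(x,y)>r$. Since $M$ is complete, $D^s$ is essentially self-adjoint and $e^{itD^s}$ propagates at unit speed \cite{Chernoff}. By Fourier inversion and elliptic regularity, each $f\in\cP_r$ therefore gives an operator $f(D^s)\in\sS$ of propagation at most $r$.

The element $g$ is \emph{$\alpha$-regular} if $\alpha(g,z)=\alpha(z,g)$ for all $z\in Z^g$.

\begin{lemma}[{\cite[section 2]{Guo}}]
\label{lem torsion}
If $M^g\neq\emptyset$, then $g$ has finite order $m$, and $\frac1m\sum_{j=0}^{m-1}\phi_g\circ g^j$ is a constant $\lambda$. Moreover $\phi_g=\lambda$ on $M^g$, and $g$ is $\alpha$-regular.
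\end{lemma}

\begin{proof}
The order is finite by properness. The differential of the sum telescopes to zero, and on $M^g$ each summand equals $\phi_g$. In particular $T_g^m=e^{ism\lambda}$ is a scalar. For $z\in Z^g$ we have
\[
T_z^{-1}T_gT_z=e^{2\pi is(\alpha(g,z)-\alpha(z,g))}T_g.
\]
Taking $m$-th powers and varying $s$ gives $\alpha(g,z)=\alpha(z,g)$.
\end{proof}

When $M^g$ is empty we put $\lambda=0$.

\subsection{The local fixed-point theorem}
We need the following case of the local Atiyah--Segal--Singer theorem \cite[Theorems 6.11 and 6.16]{BGV}.

\begin{theorem}
\label{thm classical}
Let a finite cyclic group $\langle g\rangle$ act isometrically on a closed, even-dimensional, equivariantly spin manifold $X$. Let $L$ be an equivariant Hermitian line bundle with an invariant Hermitian connection of curvature $-i\nu$, such that $g$ acts trivially on $L|_{X^g}$. Let $D_X$ be the Dirac operator twisted by $L$. Then for every $b\in C^\infty(X)$,
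\[
\lim_{t\downarrow0}\Str\big(g^{-1}e^{-tD_X^2}\,b\big)=\int_{X^g}b\,\frac{\widehat A(X^g)\,e^{-\nu/2\pi}}{\det(1-ge^{-R^{\cN}/2\pi i})^{1/2}}.
\]
\end{theorem}

The usual form of this integrand has $g^{-1}$ in the denominator and $e^{\nu/2\pi}$ in the numerator. Transposing the matrix in the determinant and reversing the sign of all $2$-forms gives the form above, up to the overall sign $(-1)^{\dim X/2}$. We absorb that sign in the choice of grading.

\section{Weighted traces and indices}
\label{sec traces}

In this section $\dim M$ is even, $g$ is $\alpha$-regular, and $s\in\R$ is fixed. We abbreviate $\sigma^s$ and $D^s$ to $\sigma$ and $D$.

\subsection{The trace on the twisted group algebra}
The algebra $\C^\sigma\Gamma$ has basis $\{\bar\gamma\}_{\gamma\in\Gamma}$ and product $\bar\gamma\bar\mu=\sigma(\gamma,\mu)\overline{\gamma\mu}$. The $\mathrm U(1)$-multiples of the basis elements form a central extension of $\Gamma$. By regularity, $\bar g$ commutes with $\bar z$ for all $z\in Z^g$. Hence $\bar k^{-1}\bar g\bar k$ depends only on $h=k^{-1}gk$, and we can define $\theta(h)\in\mathrm U(1)$ by
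\begin{equation}
\label{eq theta}
\bar h=\theta(h)\,\bar k^{-1}\bar g\bar k.
\end{equation}
The \emph{weighted trace} is
\[
\tau^{(g)}_\sigma\Big(\sum_\gamma a_\gamma\bar\gamma\Big)=\sum_{h\in(g)}\theta(h)a_h.
\]
It is the linear functional equal to $1$ on the conjugates of $\bar g$ in the central extension, and to $0$ on $\bar\gamma$ for $\gamma\notin(g)$. This description is invariant under conjugation by every $\bar k$, so $\tau^{(g)}_\sigma$ is a trace.

If $\sigma(\gamma,\gamma^{-1})=1$ for all $\gamma$, as is assumed in \cite{GM} (see \cite[Remark 1.1]{Guo}), then inverting \eqref{eq theta} gives $\theta(h)=\sigma(g^{-1},k)\sigma(k^{-1},g^{-1}k)$. This is the weight used there.

\subsection{Traces on operators of finite propagation}
Let $R_\gamma\delta_\mu=\sigma(\mu,\gamma)\delta_{\mu\gamma}$ be right multiplication by $\bar\gamma$ on $l^2(\Gamma)$. Let $\cA$ be the algebra of finite sums $a=\sum_\gamma R_\gamma\otimes a(\gamma)$, where each $a(\gamma)$ is a trace class operator on $H$. The $R_\gamma$ span the opposite algebra of $\C^\sigma\Gamma$, which has the same traces. Hence
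\begin{equation}
\label{eq tau}
\tau(a)\coloneqq\big(\tau^{(g)}_\sigma\otimes\Tr\big)(a)=\sum_{h\in(g)}\theta(h)\Tr a(h)
\end{equation}
is a trace on $\cA$.

The map $\iota u=\sum_\gamma\delta_\gamma\otimes\sqrt c\,T_\gamma^{-1}u$ is an isometry from $H$ to $l^2(\Gamma)\otimes H$, so $J(A)=\iota A\iota^*$ is multiplicative. For $A\in\sS$, the $(\mu\gamma,\mu)$-entry of $J(A)$ is $\sqrt c\,T_{\mu\gamma}^{-1}AT_\mu\sqrt c=\sigma(\mu,\gamma)\sqrt c\,T_\gamma^{-1}A\sqrt c$. In other words,
\begin{equation}
\label{eq J}
J(A)=\sum_\gamma R_\gamma\otimes\sqrt c\,T_\gamma^{-1}A\sqrt c.
\end{equation}
The sum is finite by properness, so $J(A)\in\cA$. Therefore $\tr^{(g)}\coloneqq\tau\circ J$ is a trace on $\sS$. Put $\str^{(g)}A=\tr^{(g)}(EA)$.

Let $\Omega$ be a set of representatives for $Z^g\backslash\Gamma$, so that $k\mapsto h=k^{-1}gk$ is a bijection from $\Omega$ to $(g)$. By \eqref{eq theta}, $\theta(h)T_h^{-1}=T_k^{-1}T_g^{-1}T_k$. Since $T_k$ commutes with $A$ and $T_kcT_k^{-1}=c_k$, we obtain
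\begin{equation}
\label{eq unfold}
\str^{(g)}A=\sum_{h\in(g)}\theta(h)\Str(T_h^{-1}Ac)=\sum_{k\in\Omega}\Str(T_g^{-1}Ac_k),
\end{equation}
where the two sums agree term by term. If $A$ has propagation at most $r$, the kernel of $T_h^{-1}Ac$ vanishes on the diagonal unless $h$ belongs to the finite set
\begin{equation}
\label{eq F}
F_r=\{h\in(g):d(hx,x)\leq r\text{ for some }x\in\supp c\}.
\end{equation}

The next lemma is the McKean--Singer cancellation \cite{MS}, arranged so that it takes place inside $\sS$.

\begin{lemma}
\label{lem MS}
There is a number $I(s)$ such that $\str^{(g)}f(D)^2=f(0)^2I(s)$ for every even $f\in\cP$.
\end{lemma}

\begin{proof}
By homogeneity, it suffices to show that the left side depends only on $f(0)$. Let $f_1,f_2\in\cP$ be even with $f_1(0)=f_2(0)$. Then $f_1^2-f_2^2=uv$, where $u=x(f_1+f_2)$ and $v=(f_1-f_2)/x$ are odd elements of $\cP$. The operators $u(D)$ and $v(D)$ commute with each other and anticommute with $E$. Hence
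\[
\tr^{(g)}\big(Eu(D)v(D)\big)=\tr^{(g)}\big(v(D)Eu(D)\big)=-\tr^{(g)}\big(Eu(D)v(D)\big),
\]
and this number is zero.
\end{proof}

\subsection{The pairing with the twisted higher index}
This subsection is needed only for Theorem \ref{thm main}(i). The norm closure $\overline{\cA}$ is $C^*_r(\Gamma,\sigma)^{\mathrm{op}}\otimes\mathcal K(H)$. We identify $K_0(\overline\cA)$ with $K_0(C^*_r(\Gamma,\sigma))$ by stability and transposition of matrices, which preserve traces. We first construct the homomorphism in the statement of the theorem.

\begin{lemma}
\label{lem extension}
If $(g)$ has subexponential growth, then the series \eqref{eq tau} defines a trace on an algebra $\cB$ with $\cA\subseteq\cB\subseteq\overline\cA$, whose inclusion in $\overline\cA$ induces an isomorphism on $K_0$.
\end{lemma}

\begin{proof}
Let $Q$ be the projection onto $\delta_e\otimes H$, and put $|a|=\|a\|+\|aQ\|_1$. Then $|aa'|\leq\|a\|\,|a'|$. The coefficients $a(\gamma)$ are the components of $aQ$, so $\|a(\gamma)\|_1\leq|a|$. Let $\cA_r$ be the Banach space of those $a\in\cA$ with $a(\gamma)=0$ for $\ell(\gamma)>r$. For $\varepsilon>0$, let $\cB_\varepsilon$ consist of the $a\in\overline\cA$ for which
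\[
|a|_\varepsilon\coloneqq\inf\Big\{\sum_{r=0}^\infty e^{\varepsilon r}|a_r|\;:\;a=\sum_{r=0}^\infty a_r,\ a_r\in\cA_r\Big\}<\infty.
\]
Since $\cA_r\cA_{r'}\subseteq\cA_{r+r'}$, this quotient of a weighted $l^1$-sum is a Banach algebra, and $\cA$ is dense in it. The bound $\sum_{h\in(g)}\|a(h)\|_1\leq\sum_rN(r)|a_r|$ shows that \eqref{eq tau} is continuous on $\cB_\varepsilon$. It is therefore a trace on the increasing union $\cB=\bigcup_{\varepsilon\downarrow0}\cB_\varepsilon$.

Let $a=\sum_r a_r$ with $\sum_r e^{\varepsilon_0r}|a_r|<\infty$. Grouping the initial terms gives, for $\varepsilon\leq\varepsilon_0$ and any $n$,
\[
|a|_\varepsilon\leq e^{\varepsilon n}\Big|\sum_{r\leq n}a_r\Big|+\sum_{r>n}e^{\varepsilon_0r}|a_r|.
\]
Thus $\lim_{\varepsilon\downarrow0}|a|_\varepsilon\leq|a|$ for all $a\in\cB$. If $a\in\cB$ and $\|a\|<1$, then $|a^n|\leq\|a\|^{n-1}|a|<1$ for some $n$. Hence $|a^n|_\varepsilon<1$ for small $\varepsilon$, and $1-a$ is invertible in the unitisation $\cB_\varepsilon^+$.

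Now let $x\in\cB^+$ be invertible in $\overline\cA{}^+$. By density there is an invertible element $y$ of $\overline\cA{}^+$ lying in $\cB^+$ with $1-xy\in\cB$ and $\|1-xy\|<1$. Then $x^{-1}=y(xy)^{-1}$ lies in some $\cB_\varepsilon^+$. For resolvents along a compact contour, one $\varepsilon$ suffices, because invertibility is an open condition in each $\cB_\varepsilon^+$. So $\cB$ is stable under holomorphic functional calculus. The same holds for matrices over $\cB$, on replacing $H$ by $H^n$. The density theorem in $K$-theory \cite[chapter 3, appendix C]{Connes} says that the inclusion of such a dense subalgebra is an isomorphism on $K_0$.
\end{proof}

We obtain a homomorphism $(\tau^{(g)}_\sigma)_*\colon K_0(C^*_r(\Gamma,\sigma))\to\C$. For polynomial growth it is the one defined in \cite{GM}. Indeed, $K_0$ is generated by Riesz idempotents of matrices over the twisted group algebra. These belong both to $\cB$ and to the algebra of \cite{GM}, and both extended traces are given by the series \eqref{eq tau}.

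\begin{proposition}
\label{prop pairing}
If $(g)$ has subexponential growth, then $(\tau^{(g)}_\sigma)_*\Ind_{\Gamma,\sigma}(D)=I(s)$.
\end{proposition}

\begin{proof}
Let $\chi$ be a normalising function, that is, a real, odd, continuous function tending to $1$ at $+\infty$. By definition, $\Ind_{\Gamma,\sigma}(D)$ is the image under $J$ of the $K$-theory boundary class of $\chi(D)_+\colon H_+\to H_-$. Put $f=1-\chi^2$. The standard formula for the boundary map (see \cite[section 2]{CM}) represents this class as $[p]-[p_0]$, where
\[
p=\begin{pmatrix}f^2(D)_+&(\chi f)(D)_-\\ \big(\chi f(1+f)\big)(D)_+&1-f^2(D)_-\end{pmatrix},\qquad
p_0=\begin{pmatrix}0&0\\0&1\end{pmatrix},
\]
and the subscripts denote restriction to $H_\pm$. Choose $\chi$ with $\chi'\in\cP$. Then $f$ and $\chi f$ are Schwartz functions and $\widehat\chi$ has compact support, so $f,\chi f\in\cP$. The entries of $p-p_0$ thus lie in $\sS$, which $J$ maps into $\cA$. Consequently
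\[
(\tau^{(g)}_\sigma)_*\Ind_{\Gamma,\sigma}(D)=\tr^{(g)}(p-p_0)=\str^{(g)}f(D)^2=I(s).\qedhere
\]
\end{proof}

\section{The fixed-point formula and the PSC obstruction}
\label{sec proof}

In the next two propositions, $\dim M$ is again even and $g$ is $\alpha$-regular. The first needs no growth condition.

\begin{proposition}
\label{prop local}
For every $s\in\R$, we have $I(s)=e^{-is\lambda}\widehat A_g(M,e^{-s\omega/2\pi})$.
\end{proposition}

\begin{proof}
Let $b\in C_c^\infty(M)$ be the sum of the $c_k$ over the finitely many $k\in\Omega$ with $k^{-1}gk\in F_1$. If $x\in M^g$ and $c_k(x)\neq0$, then $k^{-1}gk$ fixes the point $k^{-1}x\in\supp c$, and so lies in $F_1$. On $M^g$ we therefore have $b=\sum_{k\in\Omega}c_k$, whose $Z^g$-translates sum to $1$. So we may take $c^g=b|_{M^g}$. By \eqref{eq unfold}, \eqref{eq F} and Lemma \ref{lem MS},
\begin{equation}
\label{eq one trace}
f(0)^2I(s)=\Str\big(T_g^{-1}f(D^s)^2\,b\big)\qquad\text{for all even }f\in\cP_{1/2}.
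\end{equation}
If $M^g=\emptyset$, then $d(gx,x)$ has a positive lower bound on $\supp b$. The right side then vanishes for $f\in\cP_r$ with $r$ small, so $I(s)=0$ as required.

Suppose that $M^g\neq\emptyset$. By Lemma \ref{lem torsion}, the group $\langle g\rangle$ is finite, and
\[
g\cdot(x,z)=\big(gx,e^{is(\phi_g(x)-\lambda)}z\big)
\]
defines an action of it on $\sL$ which is trivial over $M^g$. This action preserves the connection by \eqref{eq commute}, and it makes $g$ act on twisted spinors as $e^{-is\lambda}T_g$.

We now pass to a closed manifold. Let $W$ be the open $2$-neighbourhood of the compact set $\bigcup_jg^j\supp b$. Choose a smooth, proper, $g$-invariant function $\rho\colon M\to[0,\infty)$ vanishing on $W$, and scale it so that $1$ is a regular value. Then
\[
X=\{(x,y)\in M\times\R:\rho(x)+y^2=1\}
\]
is a compact, $g$-invariant, co-oriented hypersurface without boundary. It inherits a metric, an equivariant spin structure and the pull-back of $\sL$. On its open subset $W\times\{1\}$ these data agree with those on $W$. Regard $b$ as a function on $X$ supported in this subset. For $|t|\leq1$, the operators $e^{itD^s}$ and $e^{itD_X}$ agree on sections supported in $\supp b$, by unit propagation speed and uniqueness for the wave equation. So \eqref{eq one trace} becomes
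\begin{equation}
\label{eq closed}
f(0)^2I(s)=e^{-is\lambda}\Str\big(g^{-1}f(D_X)^2\,b\big)\qquad\text{for all even }f\in\cP_{1/2}.
\end{equation}

Let $G_t(x)=e^{-tx^2/2}$. Define $f_t\in\cP_{1/2}$ by $\widehat f_t=\zeta\widehat G_t$, where $\zeta\in C_c^\infty(-\frac12,\frac12)$ is even and equals $1$ near $0$. Since $\widehat G_t(v)=\sqrt{2\pi/t}\,e^{-v^2/2t}$, the difference $f_t-G_t$ tends to $0$ in the Schwartz topology as $t\downarrow0$. In particular $f_t(0)\to1$. As $(1+D_X^2)^{-\dim X}$ is of trace class, $f_t(D_X)-G_t(D_X)\to0$ in trace norm. The functions $f_t+G_t$ are uniformly bounded, so also
\[
\big\|f_t(D_X)^2-e^{-tD_X^2}\big\|_1\to0.
\]
Put $f=f_t$ in \eqref{eq closed}, let $t\downarrow0$, and apply Theorem \ref{thm classical} with $\nu$ the pull-back of $s\omega$.
\end{proof}

\begin{proposition}
\label{prop vanishing}
If $(g)$ has subexponential growth and $D^s$ is invertible, then $I(s)=0$.
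\end{proposition}

\begin{proof}
Choose an even $f\in\cP_{1/2}$ with $\widehat f\geq0$ and $f(0)=1$. Then $|f(x)|<1$ for $x\neq0$, and $f$ vanishes at infinity. Since the spectrum of $D^s$ avoids a neighbourhood of $0$, we have $q\coloneqq\|f(D^s)\|<1$. Apply Lemma \ref{lem MS} to $f^n$. The operator $f(D^s)^{2n}$ has propagation at most $n$, so \eqref{eq unfold} and \eqref{eq F} give
\[
|I(s)|\leq\sum_{h\in F_n}\big\|T_h^{-1}f(D^s)^{2n}c\big\|_1\leq\#F_n\cdot q^{2n-1}\,\|f(D^s)c\|_1.
\]
By the \v Svarc--Milnor lemma, the orbit maps $\Gamma\to M$ are quasi-isometries. Hence $\#F_n\leq N(Cn)$ for some constant $C$ and all $n\geq1$, and the right side tends to $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
By Lemma \ref{lem torsion}, $\phi_g(x_j)=\lambda$ for every $j$. Part (i) is therefore Lemma \ref{lem extension} together with Propositions \ref{prop pairing} and \ref{prop local}, for $s=1$.

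For (ii), we may assume that $M^g\neq\emptyset$, so that $g$ is $\alpha$-regular. Since $g$ preserves the orientation, $M^g$ has even codimension. The integrands have even degree, so the integrals vanish if $\dim M$ is odd. Let $\dim M$ be even, and use an invariant metric with scalar curvature $\kappa>0$. By cocompactness, $\inf\kappa>0$ and $\omega$ is bounded. The Lichnerowicz formula then gives
\[
(D^s)^2\geq\tfrac14\inf\kappa-C|s|
\]
for a constant $C$, so $D^s$ is invertible for small $|s|$. For such $s$, Propositions \ref{prop local} and \ref{prop vanishing} yield
\[
\sum_{k=0}^{\dim M/2}\frac{1}{k!}\Big(\frac{-s}{2\pi}\Big)^k\widehat A_g(M,\omega^k)=0.
\]
All coefficients of this polynomial vanish, which is the first assertion. The expression in the second is $\widehat A_g\big(M,(\lambda-\omega/2\pi)^k\big)$, which vanishes by the binomial theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor main}]
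We follow the reduction in \cite[section 4]{Guo}. By linearity, we may take $\xi$ to be a product of exact invariant forms of degrees $1$ and $2$. If $\xi$ has even degree, pair off the $1$-forms to write $\xi=\omega_1\cdots\omega_k$, with each $\omega_i$ an exact invariant $2$-form. Theorem \ref{thm main}(ii) gives $\widehat A_g\big(M,(\sum_is_i\omega_i)^k\big)=0$ for all real $s_i$, and the coefficient of $s_1\cdots s_k$ is $k!\,\widehat A_g(M,\xi)$. If $\xi$ has odd degree, apply the even case to $\Gamma\times\Z$ acting on $M\times\R$, and use $\widehat A_{(g,0)}(M\times\R,\xi\wedge dy)=\pm\widehat A_g(M,\xi)$.
\end{proof}

\end{document}
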